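# A short proof of the curvature bound on classifying spaces of Brieskorn lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hertling and Sevenheck proved that the pure polarized part of the classifying space of Brieskorn lattices has holomorphic sectional curvature bounded above by a negative constant in horizontal directions. We prove this without computing a curvature matrix. Along a curve, one trace gives a function that touches the metric from below, and the Maurer–Cartan equation gives its Laplacian. The proof also yields explicit bounds, which are attained in every rank $\mu\ge2$.

## 1. Introduction

Let $\check D_{BL}$ be Hertling's classifying space of regular singular TERP-structures (Brieskorn lattices) of rank $\mu$ and weight $w$, with spectral numbers $\alpha_1\le\dots\le\alpha_\mu$. Its pure polarized part $M=\check D^{pp}_{BL}$ carries a natural hermitian metric $h$, recalled in Section 2. Let $D$ be the Chern connection of $h$ and $R$ its curvature. The holomorphic sectional curvature is
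$$\kappa(\xi)=\frac{h(R(\xi,\bar\xi)\xi,\xi)}{h(\xi,\xi)^2}.$$

**Theorem.** *Every nonzero horizontal tangent vector $\xi$ of $M$ satisfies*
$$\kappa(\xi)\le-\frac{12}{\mu(\mu^2-1)}\qquad\text{and}\qquad \kappa(\xi)\le-\frac1{\sum_{i=1}^\mu(\alpha_i-w/2)^2}.$$
*Both denominators are nonzero whenever such a vector exists.*

### Previous results

The existence of a negative upper bound is the main theorem of Hertling and Sevenheck [HS2, Theorem 4.1]. It is the analogue of the theorem of Griffiths and Schmid on period domains [GS, Theorem 9.1]. It is applied in [HS3] and surveyed in [HS4].

The proof in [HS2] is the only complete one I know. It proceeds as follows.

1. It embeds the tangent bundle in an auxiliary bundle of rank $\lfloor\alpha_\mu-\alpha_1\rfloor\mu^2$.
2. It constructs a normalized holomorphic frame by Birkhoff factorization and expands an orthonormal frame to second order.
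3. It computes the Gram matrix and the curvature matrix of the auxiliary bundle with Kronecker products.
4. It applies the curvature inequality for subbundles.
5. It obtains an unspecified constant by a compactness argument on symmetric nilpotent matrices.

Short curvature computations are known for the metric that a harmonic bundle induces on its base [DH, Wa, Li, CD]. They apply to horizontal submanifolds of $M$, but this does not give the theorem. The curvature of a submanifold bounds the ambient curvature from *below*, and a horizontal vector is not assumed to be tangent to any horizontal curve. Daniel [Da] observes that his infinite-dimensional loop period domain has nonpositive curvature in horizontal directions, and that there the holomorphic sectional curvature can vanish.

### What is new

The new step is the proof of Proposition 1. It replaces items 1–4 by differentiating one scalar function twice. It works on every curve tangent to $\xi$, horizontal or not, and needs no auxiliary curvature calculation, harmonic bundle theory or homogeneous space. Item 5 is replaced by the Cauchy–Schwarz inequality. As far as I know, the two explicit bounds have not been stated for $M$ before. No lemma of [HS2] is used.

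Several ingredients are borrowed. Orthonormal frames depending on a parameter $z$ are standard for harmonic maps and in $tt^*$-geometry [DPW, He2]. Touching a metric from below is in the spirit of Ahlfors' supporting metrics [Ah]. The inequality $|[A,A^*]|^2\ge\frac{12}{\mu(\mu^2-1)}|A|^4$ for nilpotent matrices appears in [Li], where it is deduced from work of Ness and Schmid–Vilonen. The weight argument in Proposition 2 is a variant of the elementary argument of Sabbah and Schnell [SS].

## 2. The objects in the theorem

This section recalls the setting of [He1, He2, HS2]. For a matrix $A$, we write $A^*$ for its conjugate transpose and $|A|^2=\operatorname{tr}(AA^*)$.

### Lattices

Fix a flat bundle $H'$ of rank $\mu$ on $\mathbb C^*$, with a flat real structure and the pairing $P:H'_z\times H'_{-z}\to\mathbb C$ of a TERP-structure of weight $w$. The monodromy eigenvalues have modulus one.

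Let $V$ be the space of germs at $0$ of holomorphic sections of moderate growth. A *lattice* is a free $\mathbb C\{z\}$-submodule of $V$ of rank $\mu$. The Kashiwara–Malgrange filtration $(V^\alpha)_{\alpha\in\mathbb R}$ is a decreasing filtration of $V$ by lattices, with $zV^\alpha=V^{\alpha+1}$.

A point $x\in\check D_{BL}$ is a lattice $L_x$, which we also view as an extension of $H'$ over $0$. The spectral numbers $\alpha_i$ are the jumps, with multiplicity, of the filtration induced by $V^\bullet$ on $L_x/zL_x$. They are fixed by the definition of $\check D_{BL}$. The exact sequences
$$0\to\operatorname{Gr}_V^{\alpha-1}L_x\xrightarrow{\,z\,}\operatorname{Gr}_V^\alpha L_x\to\operatorname{Gr}_V^\alpha(L_x/zL_x)\to0$$
give
$$\dim\operatorname{Gr}_V^\alpha L_x=\#\{i:\alpha-\alpha_i\in\mathbb Z_{\ge0}\},\tag{1}$$
independently of $x$. This number is zero for $\alpha<\alpha_1$ and $1$-periodic for $\alpha\ge\alpha_\mu$. Since $L_x\supset V^\alpha$ for large $\alpha$, it follows that
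$$V^{\alpha_\mu}\subset L_x\subset V^{\alpha_1}.$$

The complex structure of $\check D_{BL}$ is constructed in [He1], with coefficients of normalized generators of $L_x$ as coordinates. Thus the $L_x$ form a holomorphic family $L$, and $x\mapsto L_x/V^{\alpha_\mu}$ makes $\check D_{BL}$ a submanifold of a Grassmannian of the finite-dimensional space $V^{\alpha_1}/V^{\alpha_\mu}$. We will not need the equations of this submanifold.

### The pure polarized part

Let $\tau:H'_z\to H'_{1/\bar z}$ send $s$ to the radial parallel transport of $\overline{z^{-w}s}$. For holomorphic sections $u,v$ of $H'$, put
$$S(u,v)(z)=z^{-w}P\big(u(z),\tau(v(-1/\bar z))\big).$$
This pairing does not depend on $x$. For holomorphic functions $p,q$ on $\mathbb C^*$, it satisfies
$$S(pu,qv)(z)=p(z)\,\overline{q(-1/\bar z)}\,S(u,v)(z).\tag{2}$$

Extend $H'$ to $\mathbb P^1$ by $L_x$ at $0$ and by $\tau L_x$ at $\infty$. Let $K_x$ be the space of global sections of this extension. On $K_x$, the pairing $S$ is a hermitian form with constant values. By definition, $x\in M$ if the extension is trivial and this form is positive definite.

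In that case a basis of $K_x$ is both a frame of $H'$ and a basis of $L_x$. A holomorphic family of bundles on $\mathbb P^1$ is trivial near any trivial member. Applied to the extensions by $L_x$ and $\tau L_y$, which are holomorphic in $(x,\bar y)$, this shows that $M$ is open and that the $K_x$ form a smooth hermitian bundle on $M$.

### The metric

A local section $u$ of $L$ is a family of sections of the fixed bundle $H'$, so it can be differentiated along a $(1,0)$-vector $\xi\in T_xM$. By the Leibniz rule,
$$\theta_\xi:L_x\to V/L_x,\qquad u(x)\mapsto \xi u \bmod L_x,$$
is well defined and $\mathbb C\{z\}$-linear. For the same reason, one may compute it with sections that are only smooth in $x$. This is the Kodaira–Spencer map.

It factors through $\operatorname{Hom}(L_x/V^{\alpha_\mu},V^{\alpha_1}/L_x)$, where it is just $\xi$ viewed as a tangent vector of the Grassmannian. So $\theta_\xi\ne0$ if $\xi\neq0$.

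For an orthonormal basis $e=(e_1,\dots,e_\mu)$ of $K_x$, write
$$\theta_\xi(e)=e\sum_{k\ge1}A_kz^{-k}\bmod L_x,\qquad\text{and define}\qquad h(\xi,\xi)=\sum_{k\ge1}|A_k|^2.\tag{3}$$
The vector $\xi$ is *horizontal* if $A_k=0$ for all $k\ge2$. This pointwise condition covers all vectors of the horizontal sheaf of [HS2], including at points where that sheaf is not a subbundle.

## 3. Proof of the theorem

Fix a nonzero horizontal vector $\xi\in T_xM$ and put $A=A_1$. Then $h(\xi,\xi)=|A|^2$, and $A$ is the matrix of the endomorphism $z\theta_\xi$ of $L_x/zL_x\cong K_x$. The numbers $|A|$ and $|[A,A^*]|$ do not depend on the orthonormal basis.

**Proposition 1.** $\ h(R(\xi,\bar\xi)\xi,\xi)\le-|[A,A^*]|^2$.

*Proof.* **The curve.** For a holomorphic vector field $X$, the definition of the Chern connection gives
$$X\bar X\,h(X,X)=h(D_XX,D_XX)-h(R(X,\bar X)X,X).\tag{4}$$
The first derivatives of a holomorphic vector field at $x$ can be prescribed freely, so we can choose $X$ with $X(x)=\xi$ and $D_\xi X=0$.

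Restrict to the integral curve of $X$ through $x$, with parameter $t$ vanishing at $x$. Write $\partial=\partial/\partial t$, $\bar\partial=\partial/\partial\bar t$ and $\lambda(t)=h(X,X)$. By (4), we must show that
$$\partial\bar\partial\lambda(0)\ge|[A,A^*]|^2.$$

**The frame.** Take a smooth orthonormal frame $e(t)$ of $K$ along the curve. Define matrices $a(t,z)$ and $b(t,z)$, holomorphic in $z\in\mathbb C^*$, by
$$\partial e=ea,\qquad\bar\partial e=eb.$$
Equality of mixed partial derivatives gives the Maurer–Cartan equation
$$\bar\partial a-\partial b=[a,b].\tag{5}$$

Near $z=0$ we have $e=vg$, where $v$ is a holomorphic frame of $L$ and $g$ is invertible and holomorphic in $z$. Hence $b=g^{-1}\bar\partial g$ has no pole at $z=0$. The pole of $a$ has bounded order, because $\partial e_j\in V^{\alpha_1}$.

Differentiating $S(e_j,e_i)=\delta_{ij}$ and using (2) gives $a(t,z)=-b(t,-1/\bar z)^*$. Together with (3), this shows that
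$$a=\sum_{k\ge0}a_k(t)z^{-k},\qquad b=-\sum_{k\ge0}a_k(t)^*(-z)^k,\qquad\lambda=\sum_{k\ge1}|a_k|^2,$$
where the sums are finite.

After multiplying $e$ by the unitary matrix $\exp(\bar t\,a_0(0)^*-t\,a_0(0))$, we may assume that $a_0(0)=0$. Since $\xi$ is horizontal, we then have
$$a(0,z)=z^{-1}A,\qquad b(0,z)=zA^*.\tag{6}$$
Let $C=\partial(a_0^*)(0)$, the constant term of $-\partial b$ at $t=0$. The constant term of (5) at $t=0$ reads
$$C^*+C=[A,A^*].\tag{7}$$

**The trace.** Let $\operatorname{Res}$ denote the coefficient of $z^{-1}$, and put
$$f(t)=\operatorname{tr}(a_1(t)A^*)=\operatorname{Res}\operatorname{tr}(aA^*).$$
Since $\partial b$ has no pole, (5) gives
$$\bar\partial f=\operatorname{Res}\operatorname{tr}([a,b]A^*)=\operatorname{Res}\operatorname{tr}(a\,[b,A^*]).$$
By (6), the factor $[b,A^*]$ vanishes at $t=0$. So when we apply $\partial$ there, only the derivative of this factor contributes:
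$$\partial\bar\partial f(0)=\operatorname{Res}\operatorname{tr}\big(z^{-1}A\,[\partial b(0,z),A^*]\big)=-\operatorname{tr}(A[C,A^*])=\operatorname{tr}(C[A,A^*]).$$

Finally, the function
$$\lambda-(f+\bar f)+|A|^2=|a_1-A|^2+\sum_{k\ge2}|a_k|^2$$
is nonnegative and vanishes at $t=0$, so its Laplacian there is nonnegative. Since $[A,A^*]$ is hermitian, (7) gives
$$\partial\bar\partial\lambda(0)\ \ge\ \partial\bar\partial(f+\bar f)(0)=\operatorname{tr}\big((C+C^*)[A,A^*]\big)=|[A,A^*]|^2.\qquad\square$$

**Proposition 2.** *Let $q_1,\dots,q_\mu$ be real numbers such that $q_i-q_j\ge1$ whenever $\alpha_i-\alpha_j\ge1$. Then*
$$|A|^4\le|[A,A^*]|^2\sum_iq_i^2.$$

*Proof.* Let $\alpha_1\le\alpha\le\alpha_\mu$. By (1), the holomorphic bundle map $L_y/V^{\alpha_\mu}\to V^{\alpha_1}/V^\alpha$ has rank independent of $y$, so its kernel is a subbundle. Hence every element of $L_x\cap V^\alpha$ extends to a local holomorphic section $u$ with $u(y)\in L_y\cap V^\alpha$.

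Since $V^\alpha$ does not depend on $y$, we have $z\,\xi u\in V^{\alpha+1}$. Since $\xi$ is horizontal, we also have $z\,\xi u\in L_x$. Thus $z\theta_\xi$ maps $V^\alpha(L_x/zL_x)$ into $V^{\alpha+1}(L_x/zL_x)$.

By Gram–Schmidt, choose the orthonormal basis of $K_x$ so that each $V^\alpha(L_x/zL_x)$ is spanned by the $e_i$ with $\alpha_i\ge\alpha$. Then $A_{ij}=0$ unless $\alpha_i-\alpha_j\ge1$. With $Q=\operatorname{diag}(q_1,\dots,q_\mu)$, the Cauchy–Schwarz inequality gives
$$|A|^2\le\sum_{i,j}(q_i-q_j)|A_{ij}|^2=\operatorname{tr}(Q[A,A^*])\le|Q|\,|[A,A^*]|.\qquad\square$$

*Proof of the theorem.* Since $A\ne0$, Proposition 2 forces $\sum q_i^2>0$. The two propositions give
$$\kappa(\xi)\le-\frac{|[A,A^*]|^2}{|A|^4}\le-\frac1{\sum_iq_i^2}.$$
For the first bound take $q_i=i-\frac{\mu+1}2$, so that $\sum q_i^2=\mu(\mu^2-1)/12$. For the second take $q_i=\alpha_i-w/2$. $\square$

## 4. The bounds are attained

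This section is not needed for the theorem. Take $w=0$ and a flat bundle of rank two with monodromy $-1$. Let $\sigma,\bar\sigma$ be a multivalued flat basis, and put
$$s_1=z^{-1/2}\sigma,\qquad s_2=z^{1/2}\bar\sigma,\qquad P(s_i,s_j)=\delta_{i+j,3}.$$
Then $\tau s_1=s_2$ and $S(s_i,s_j)=\delta_{ij}$. For $|t|<1$, the lattice generated by $s_1+tz^{-1}s_2$ and $s_2$ is pure polarized, with orthonormal frame
$$e=\frac{(s_1+tz^{-1}s_2,\ \ s_2+\bar tzs_1)}{\sqrt{1-|t|^2}}.$$
The polar part of $a$ is $z^{-1}(1-|t|^2)^{-1}E_{21}$, where $E_{21}$ is the elementary matrix.

For $\mu\ge2$, take the $(\mu-1)$-st symmetric power of this family. It has rank $\mu$ and spectral numbers $\alpha_i=i-\frac{\mu+1}2$, so the two bounds in the theorem coincide.

By [HS1, Theorem 6.6], a regular singular TERP-structure is mixed if and only if its pullbacks under $z\mapsto rz$ are pure polarized for all small $|r|>0$. Our lattices are generated by eigenvectors of $z\nabla_z$, so they are invariant under these pullbacks and are therefore mixed. They have the same discrete invariants, so they form a horizontal curve in one space $M$.

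On the symmetric power, $E_{21}$ acts with entries $\sqrt{k(\mu-k)}$, for $1\le k<\mu$. Along the curve we therefore have
$$\lambda=\frac{c}{(1-|t|^2)^2},\qquad c=\sum_{k=1}^{\mu-1}k(\mu-k)=\frac{\mu(\mu^2-1)}6.$$
At $t=0$, formula (4) gives
$$\kappa(\partial_t)\ge-\frac{\partial\bar\partial\lambda(0)}{\lambda(0)^2}=-\frac2c=-\frac{12}{\mu(\mu^2-1)}.$$
So equality holds in both bounds.
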